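\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{Raetz's Influence Principle for the Prandtl Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Raetz's principle asserts that a disturbance in a three-dimensional
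boundary layer stays in the zone swept out by the extreme streamline directions.
We prove it for the incompressible Prandtl equations with no assumption of
monotonicity, smallness or absence of crossflow. Solutions are required to be
Gevrey in the tangential variables, with index $2$ in the unsteady case and $4/3$
in the steady case. The zone of dependence is the backward funnel of a
differential inclusion, generated by the convex hull of the tangential
velocities along a normal to the wall. We also show that this set of velocities
cannot be reduced.

\medskip

\noindent\textit{2020 Mathematics Subject Classification: 35Q35, 76D10, 35A02, 34A60}
\end{abstract}

\section{Introduction}

The purpose of this paper is to find which part of the data determines, above a
given point of the wall, a solution of the Prandtl equations
\begin{gather}
\label{eq:P1}
\kappa\,\partial_tU+(U\cdot\nabla)U+wU_z-U_{zz}+\nabla p=0,\qquad \dv U+w_z=0,\\
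\label{eq:P2}
U=0,\quad w=0\qquad\text{at } z=0.
\end{gather}
Here $z>0$ is the distance from the wall, $\nabla$ and $\dv$ act in the
tangential variable $x\in\R^d$, $U\in\R^d$ is the tangential velocity, and the
pressure $p$ is given and independent of $z$. The flow is unsteady if $\kappa=1$
and steady if $\kappa=0$. Three-dimensional layers correspond to $d=2$.

The accepted answer is the \emph{influence principle}, stated by
Raetz~\cite{Raetz} in 1957 and discussed by Wang~\cite{Wang71,Wang75}: a
disturbance is felt at once on the whole normal to the wall, but it travels along
the wall only with the velocities present on that normal. In a steady layer, the
solution on a normal should therefore depend only on the data in the upstream
wedge bounded by the two extreme streamline directions. Marching schemes for
three-dimensional boundary layers are designed around this rule. Its usual
justification is a formal analysis of characteristics, and to our knowledge it
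has not been proved.

The obstacle appears in the equation for the difference $\delta$ of two
solutions. Besides transport and diffusion, it contains the term
$U_z\int_0^z\dv\delta\,dz'$. This term has the same tangential order as the
transport term and has no symmetry. It makes the linearized problem ill-posed in
Sobolev spaces~\cite{GVD}, and for $d=2$ monotonicity of the profiles does not
prevent this~\cite{LWYill}; see also~\cite{DAK}.

The closest rigorous result is due to Kukavica, Masmoudi, Vicol and
Wong~\cite{KMVW}. For $d=1$ and solutions monotone in $z$, they show that
disturbances travel with speed at most $\sup|U|$. For $d=2$, problems on bounded
parts of the wall have been solved for unsteady flows without
crossflow~\cite{LWYwell}, and for steady flows close to a two-dimensional
one~\cite{SWY}. Without structural assumptions, the unsteady Cauchy problem is
well posed in the Gevrey class $2$, by Dietert and G\'erard-Varet~\cite{DGV} for
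$d=1$ and by Li, Masmoudi and Yang~\cite{LMY} for $d=2$. The uniqueness statements
of these two papers require the data to agree over the entire wall.

We prove the principle in the following form.
\begin{enumerate}[(i)]
\item For unsteady solutions of Gevrey class $2$ in $x$, the zone of dependence is
contained in the backward funnel of the differential inclusion
\[
\dot x(t)\in\co\{U(t,x(t),z)\colon z>0\}
\]
(Corollary~\ref{cor:unsteady}). This applies to all solutions constructed
in~\cite{LMY}.
\item For attached steady solutions of Gevrey class $4/3$ in $x$, the zone of
dependence is contained in Raetz's wedge (Corollary~\ref{cor:steady}).
\item For $d\ge2$, in the linearization about any flow as in (i) or (ii), each
velocity $U(\cdot,z)$ does carry a disturbance (Theorem~\ref{thm:sharp}). For
unsteady shear flows the bound is also attained by exact nonlinear solutions
(Proposition~\ref{prop:shear}).
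\end{enumerate}
Both Gevrey classes contain cut-off functions, so (i) and (ii) are not
consequences of analytic continuation. Only three derivatives in $z$ are needed,
and no limit as $z\to\infty$ is prescribed. Statements (i) and (ii) concern
uniqueness. We do not construct nonlinear steady solutions, we do not claim that
$4/3$ is optimal, and we do not treat solutions of finite smoothness in $x$.

The proof uses the auxiliary unknowns of~\cite{DGV,LMY}, which share the lost
derivative between two equations. We combine them with a Carleman estimate in
which the number of derivatives is proportional to the large parameter. The
estimate holds across any surface that all the streamlines cross in the same
sense, even when the transport degenerates at the wall. It gives local
uniqueness by Holmgren's convexification, and a weak invariance theorem then
gives the global statement. The description of dependence by a differential
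inclusion comes from the theory of hyperbolic equations: see~\cite{JMR,CR} for
linear problems, and~\cite{Pogodaev} for convexified speeds and proximal normals
in the setting of scalar conservation laws.

Section~2 introduces the differential inclusion. Section~3 contains the Carleman
estimate and a propagation theorem for the linearized operator. In Section~4 we
deduce (i) and (ii), and in Section~5 we prove (iii). Three auxiliary proofs are
given in the Appendix.

\section{Influence curves and integral funnels}

\paragraph{Notation.}
The two cases are treated together, with the following conventions:
\[
\begin{array}{l|ccccc}
 & \kappa & X\in\R^n & V & m(z) & s\\ \hline
\text{unsteady} & 1 & (t,x) & (1,U) & 1 & 2\\
\text{steady} & 0 & x & U & \min\{z,1\} & 4/3
\end{array}
\]
Thus $V\cdot\nabla_X=\kappa\partial_t+U\cdot\nabla$. The symbol $\partial^\alpha$
always denotes a derivative in $x$ only. We write $Jg=\int_0^zg\,dz'$ and
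$M_k=M^{k+1}k!^s$. The open ball is $B(X,r)$, and $\co$ is the closed convex
hull. In any dimension, $\chi$ denotes a fixed function of Gevrey class $s$ with
$0\le\chi\le1$, equal to $1$ on $B(0,1/2)$ and compactly supported in $B(0,1)$.

\medskip

Given $U$, we set
\begin{equation}
\label{eq:F}
F(X)=\co\{V(X,z)/m(z)\colon z>0\}.
\end{equation}
In the steady case only the directions of these vectors matter. The factor $1/m$
ensures that the wall shear $U_z(x,0)$ is among them.

\begin{definition}
A \emph{forward} (\emph{backward}) \emph{influence curve} is an absolutely
continuous solution of $\dot X\in F(X)$ (of $\dot X\in-F(X)$). The \emph{forward}
and \emph{backward funnels} $\Omega^+(\Gamma)$ and $\Omega^-(\Gamma)$ are the
unions of all such curves issuing from a set $\Gamma$. A curve in an open set $O$
is \emph{complete} if it is defined on $[0,\infty)$ or converges in finite time to
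a point of $\partial O$.
\end{definition}

We shall find influence curves inside a closed set by means of the following
local form of the weak invariance theorem. It is derived from~\cite{CLSW} in the
Appendix.

\begin{proposition}
\label{prop:viab}
Let $O\subset\R^n$ be open and $S\subset O$ relatively closed. Let $F$ be bounded
and upper semicontinuous on $O$, with nonempty compact convex values. Suppose that
$\min_{v\in F(X_0)}\nu\cdot v\le0$ whenever $X_0\in S$, $\nu\in\R^n$ and $c_0\ge0$
satisfy
\begin{equation}
\label{eq:prox}
\nu\cdot(X-X_0)\ge-c_0|X-X_0|^2\qquad\text{for all } X\in S.
\end{equation}
Then from every point of $S$ there issues a complete solution of
$\dot X\in-F(X)$ lying in $S$.
\end{proposition}

\section{The propagation theorem}

In this section we study the linear operators
\[
L=V\cdot\nabla_X+W\partial_z-\partial_z^2,\qquad
P\delta=L\delta+Q\delta-(\dv J\delta)\,U_z
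\]
on $O\times\R_+$, where $O\subset\R^n$ is open, $W$ is a scalar function and $Q$ is
a $d\times d$ matrix function.

\paragraph{Assumptions.} For some $M\ge1$, with derivatives taken in the sense of
distributions:
\begin{enumerate}
\item[$(\mathbf{a_1})$] $U$ and $W$ vanish at $z=0$, and $|\kappa\partial_tU|\le M$;
\item[$(\mathbf{a_2})$] for all $\alpha$ and $0\le j\le3$, the functions
$\partial^\alpha\partial_z^jU$, $\partial^\alpha W_z$, $\partial^\alpha Q$ and
$(1+z)^{-1}\kappa\,\partial^\alpha\partial_tU_z$ are bounded by $M_{|\alpha|}$.
\end{enumerate}
It follows that
\begin{equation}
\label{eq:wall}
|\partial^\alpha U|\le M_{|\alpha|}\,m(z),\qquad
|\partial^\alpha W|\le M_{|\alpha|}\,z.
\end{equation}
In particular $V/m$ is bounded and locally Lipschitz in $X$, uniformly in $z$. So
the map~\eqref{eq:F} is bounded and locally Lipschitz.

\begin{definition}
A field $\delta\colon O\times\R_+\to\R^d$ belongs to $\cG(O)$ if it vanishes at
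$z=0$ and, for each compact $\Gamma\subset O$, there is $C$ such that
\[
\|e^{-z^2}\partial^\alpha\delta\|_{L^2(\Gamma\times\R_+)}
+\|e^{-z^2}\partial^\alpha\delta_z\|_{L^2(\Gamma\times\R_+)}
\le C^{|\alpha|+1}|\alpha|!^s\qquad\text{for all }\alpha.
\]
We denote by $S(\delta)$ the smallest relatively closed set $S\subset O$ such that
$\delta=0$ a.e.\ on $(O\setminus S)\times\R_+$.
\end{definition}

Up to and including Proposition~\ref{prop:carleman}, we take $O=\R^n$ and fix a
function $\phi=\phi(X)$ with the following property:
\begin{enumerate}
\item[$(\mathbf{a_3})$] $\phi$ is smooth, its derivatives of each positive order are
bounded, and $V\cdot\nabla_X\phi\ge m$.
\end{enumerate}
We also fix $b>0$ and put
\[
K=6bM+72b^2+1,\qquad r=b/K,\qquad \mu=2b+K\phi.
\]
Then $b\le\mu\le3b$ where $|\phi|\le r$.

Let $\cE$ be the space of functions $g$ on $\R^n\times\R_+$ which vanish for
$\phi<-r$ and are such that, for each $\alpha$, we have
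$e^{-\ell\phi}(1+z)^{-\ell}\partial^\alpha g\in L^2$ for some $\ell$. This space is
preserved by $\partial^\alpha$, by $J$, and by multiplication by $z$ or by the
coefficients. A \emph{weak solution} of the Neumann problem for $Lg=f$ is a
function such that
\[
\int\big[-\kappa g\eta_t+(U\cdot\nabla g+Wg_z)\eta+g_z\eta_z\big]=\int f\eta
\qquad\text{for all }\eta\in C_c^\infty(\R^n\times[0,\infty)).
\]
For the Dirichlet problem we require $g=0$ at $z=0$ and use only those $\eta$ that
vanish near $z=0$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:solve}
For $f\in\cE$, each of these two problems has a unique weak solution with
$g,g_z\in\cE$. It satisfies $g_{zz},\kappa g_t\in\cE$. If $f$ vanishes on a set
$\{\phi<c\}$, then so does $g$.
\end{lemma}

We shall use two elementary inequalities. Let $\Psi$ be locally Lipschitz, and let
$g$ or $g_z$ vanish at $z=0$. Integrating by parts and using
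$2|\Psi_zgg_z|\le\frac12g_z^2+2\Psi_z^2g^2$, we get
\begin{equation}
\label{eq:energy}
\int e^{-2\Psi}g\,Lg\ge\int e^{-2\Psi}
\Big[\big(V\cdot\nabla_X\Psi+W\Psi_z-2\Psi_z^2-C\big)g^2+\tfrac12g_z^2\Big],
\end{equation}
provided all the terms involved are integrable. Next, for $\lambda\ge1$,
\begin{equation}
\label{eq:poincare}
\lambda^{s/2}\int_0^\infty e^{-2\Psi}g^2\,dz\le
C\int_0^\infty e^{-2\Psi}(\lambda mg^2+g_z^2)\,dz,
\end{equation}
where $C$ depends only on a bound for $\Psi_z$ on $0<z<2$. This is trivial in the
unsteady case. In the steady case put $l=\lambda^{-1/3}$. Then
$\lambda m\ge\lambda^{2/3}$ for $z\ge l$, while
$\int_0^lg^2\le2\int_l^{2l}g^2+2l^2\int_0^{2l}g_z^2$. Inequality~\eqref{eq:poincare}
is the source of the index $4/3$.

Given parameters $\lambda,\Lambda\ge1$, define
\[
\|g\|^2=\int_{\{|\phi|<r\}}\int_0^\infty e^{-2\lambda\phi-2\mu z^2}|g|^2\,dz\,dX,
\qquad
|g|_k=\max_{|\alpha|\le k}\Lambda^{-|\alpha|}\|\partial^\alpha g\|.
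\]
In the estimates for these norms, the constants $C$, $C_0$, $C_1$ depend only on
$M$, $d$ and $b$. A Hardy inequality (Lemma~\ref{lem:hardy}) gives
\begin{equation}
\label{eq:hardy}
|(1+z)Jg|_k\le C|g|_k.
\end{equation}

\begin{lemma}
\label{lem:scalar}
There is $C_0$ such that, if $N\ge1$ is an integer and
\begin{equation}
\label{eq:param}
\lambda\ge C_0N,\qquad\Lambda\ge C_0N^s,
\end{equation}
then the solutions in Lemma~\ref{lem:solve} satisfy
\[
|g|_k+\lambda^{-s/4}|g_z|_k\le C\lambda^{-s/2}|f|_k,\qquad 0\le k\le N.
\]
\end{lemma}

\begin{proof}
\textbf{1.} Take $\Psi=\lambda\phi+\mu z^2$. Where $|\phi|<r$, assumption
$(\mathbf{a_3})$ and~\eqref{eq:wall} give
\[
V\cdot\nabla_X\Psi+W\Psi_z-2\Psi_z^2\ge(\lambda+Kz^2)m-(K-1)z^2\ge\lambda m+z^2-K.
\]
Inequality~\eqref{eq:energy} remains true when the integrals are restricted to
$\{\phi<r\}$. Indeed, a nonincreasing Lipschitz factor $\omega(\phi)\ge0$ produces
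the extra term $-\frac12\omega'(\phi)(V\cdot\nabla_X\phi)e^{-2\Psi}g^2\ge0$, and we
may let $\omega$ increase to the indicator of $(-\infty,r)$.
By~\eqref{eq:poincare} we conclude that, for large $\lambda$,
\begin{equation}
\label{eq:coercive}
[g]^2:=\lambda\|\sqrt m\,g\|^2+\lambda^{s/2}\|g\|^2+\|zg\|^2+\|g_z\|^2
\le C\langle Lg,g\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $\|\cdot\|$.

\textbf{2.} We have $j!\le N^{j-1}$ for $1\le j\le N$. Hence, if $|\alpha|\le N$ and
$\Lambda\ge2MN^s$,
\begin{equation}
\label{eq:sum}
\sum_{0<\beta\le\alpha}\binom\alpha\beta\frac{M_{|\beta|}}{\Lambda^{|\beta|}}
\le\sum_{j=1}^N\frac{N^jj!^{s-1}M^{j+1}}{\Lambda^j}
\le\frac{M^2N}\Lambda\sum_{j\ge1}\Big(\frac{MN^s}\Lambda\Big)^{j-1}
\le\frac{2M^2N}\Lambda.
\end{equation}

\textbf{3.} The function $\partial^\alpha g$ satisfies the same boundary condition as
$g$, and
\[
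L\partial^\alpha g=\partial^\alpha f-\sum_{0<\beta\le\alpha}\binom\alpha\beta
\big(\partial^\beta U\cdot\nabla\partial^{\alpha-\beta}g
+\partial^\beta W\,\partial^{\alpha-\beta}g_z\big).
\]
Let $\Theta=\max_{|\alpha|\le k}\Lambda^{-|\alpha|}[\partial^\alpha g]$, which is
finite. For $|\alpha|\le k$ and $0<\beta\le\alpha$, the bounds~\eqref{eq:wall} give
\begin{align*}
\Lambda^{-2|\alpha|}
|\langle\partial^\beta U\cdot\nabla\partial^{\alpha-\beta}g,\partial^\alpha g\rangle|
&\le CM_{|\beta|}\Lambda^{1-|\beta|}\lambda^{-1}\Theta^2,\\
\Lambda^{-2|\alpha|}
|\langle\partial^\beta W\,\partial^{\alpha-\beta}g_z,\partial^\alpha g\rangle|
&\le M_{|\beta|}\Lambda^{-|\beta|}\Theta^2.
\end{align*}
In the first line each factor receives the weight $\sqrt m$. In the second, the
weight $z$ goes to $\partial^\alpha g$. Now~\eqref{eq:coercive} and~\eqref{eq:sum}
yield
\[
\Theta^2\le C\lambda^{-s/4}|f|_k\,\Theta+C(N/\lambda+N/\Lambda)\,\Theta^2.
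\]
For $C_0$ large the last term is absorbed. Thus $\Theta\le C\lambda^{-s/4}|f|_k$,
which proves the lemma.
\end{proof}

We now make the change of unknowns of~\cite{DGV,LMY}. For a pair $Y=(\rho,a)$ with
values in $\R^d\times\R$, put
\[
\cA Y=\Big(-Q\rho+(LU_z+QU_z)Ja-2aU_{zz},\ \ -\dv\rho+(\dv U_z)Ja-W_za\Big).
\]

\begin{lemma}
\label{lem:system}
Let $O'\subset\R^n$ be open. Suppose that $f,\delta,\delta_z,h,h_z,h_{zz}$ and
their $x$-derivatives belong to $L^2_{loc}(O'\times[0,\infty))$, and that $\delta$
and $h$ vanish at $z=0$. Put $a=h_z$, $\rho=\delta+hU_z$ and $Y=(\rho,a)$. Then
\begin{equation}
\label{eq:pair}
Lh=-\dv J\delta,\qquad P\delta=f
\end{equation}
holds if and only if $Y$ is a weak solution of
\begin{equation}
\label{eq:system}
LY=\cA Y+(f,0),\qquad \rho=0\ \text{ and }\ a_z=0\ \text{ at } z=0.
\end{equation}
\end{lemma}

\begin{proof}
The function $D=U\cdot\nabla h+Wa+\dv J\delta$ vanishes at $z=0$, as does $h$. So
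for $\eta\in C_c^\infty(O'\times[0,\infty))$,
\[
\int(-\kappa a\eta_t+D_z\eta+a_z\eta_z)=-\int\big(-\kappa h\eta_{zt}+(D-h_{zz})\eta_z\big).
\]
Every test function has the form $\eta_z$. Hence the first equation
in~\eqref{eq:pair} is equivalent to the weak Neumann problem for
$\kappa a_t+D_z-a_{zz}=0$. This is the second component of~\eqref{eq:system},
because
\[
D_z=U\cdot\nabla a+Wa_z+\dv\rho-h\dv U_z+W_za.
\]
When these equivalent equations hold, we have $\kappa h_t\in L^2_{loc}$ and
$L(hU_z)=U_zLh+hLU_z-2aU_{zz}$. Therefore
\[
L\rho=P\delta-Q\rho+(LU_z+QU_z)h-2aU_{zz},
\]
and the remaining equations are equivalent as well.
\end{proof}

Let $\cR$ be the inverse of $L$ on pairs in $\cE$, with the Dirichlet condition
for $\rho$ and the Neumann condition for $a$. It does not depend on $\lambda$,
$\Lambda$ or $N$. Put
\[
\|Y\|_k=\Lambda^{1/2}|\rho|_k+|a|_k.
\]

\begin{lemma}
\label{lem:loop}
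There are $C_0$ and $C_1$ with the following property. If~\eqref{eq:param} holds
and $q=C_1\Lambda^{1/2}\lambda^{-s/2}$, then, for $Y,f\in\cE$ and $k<N$,
\begin{align*}
\|\cR\cA Y\|_k+\lambda^{-s/4}\|\partial_z\cR\cA Y\|_k&\le q\,\|Y\|_{k+1},\\
\|\cR(f,0)\|_k+\lambda^{-s/4}\|\partial_z\cR(f,0)\|_k&\le q\,|f|_k.
\end{align*}
\end{lemma}

\begin{proof}
The functions $Q$, $U_z$, $U_{zz}$, $\dv U_z$, $W_z$ and $(1+z)^{-1}(LU_z+QU_z)$ obey
bounds as in $(\mathbf{a_2})$, with a larger $M$. By~\eqref{eq:sum}, after
increasing $C_0$, multiplication by any of them is bounded for $|\cdot|_k$,
$k\le N$. Also $|\dv\rho|_k\le d\Lambda|\rho|_{k+1}$. With~\eqref{eq:hardy} we get
\[
\|\cA Y\|_k\le C\Lambda^{1/2}(|\rho|_k+|a|_k)+C\Lambda|\rho|_{k+1}
\le C\Lambda^{1/2}\|Y\|_{k+1}.
\]
It remains to apply Lemma~\ref{lem:scalar} to each component.
\end{proof}

\begin{proposition}[Carleman estimate]
\label{prop:carleman}
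Assume~\eqref{eq:param} and $q\le1/2$. If $\delta,\delta_z,P\delta\in\cE$ and
$\delta=0$ at $z=0$, then
\begin{equation}
\label{eq:carleman}
\|\delta\|\le C|P\delta|_N+C\,2^{-N}\Lambda^{1/2}\big(|\delta|_N+|\dv\delta|_N\big).
\end{equation}
If $b=1$, the same holds whenever $\delta\in\cG(\R^n)$, the set $S(\delta)$ is a
compact subset of $\{|\phi|<r\}$, and $e^{-z^2}\partial^\alpha P\delta\in L^2$ for
all $\alpha$.
\end{proposition}

\begin{proof}
Let $h$ solve the Dirichlet problem for $Lh=-\dv J\delta$, and define $Y$ as in
Lemma~\ref{lem:system}. By that lemma and uniqueness in Lemma~\ref{lem:solve},
$Y=\cR\cA Y+\cR(P\delta,0)$. Hence
$\|Y\|_k\le\frac12\|Y\|_{k+1}+\frac12|P\delta|_N$ for $k<N$, and so
\[
\|Y\|_0\le2^{-N}\|Y\|_N+|P\delta|_N.
\]
Lemma~\ref{lem:scalar} applied to $h$, together with~\eqref{eq:hardy}, gives
$\|Y\|_N\le C\Lambda^{1/2}(|\delta|_N+|\dv\delta|_N)$. Since $\delta=\rho-U_zJa$,
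we also have $\|\delta\|\le C\|Y\|_0$. This proves~\eqref{eq:carleman}.

For the last assertion, put $\zeta=\chi(z/Z)$ and apply~\eqref{eq:carleman} to
$\zeta\delta$. We have
\[
P(\zeta\delta)=\zeta P\delta+(W\zeta'-\zeta'')\delta-2\zeta'\delta_z
+\big(\zeta\dv J\delta-\dv J(\zeta\delta)\big)U_z\in\cE.
\]
The functions $\zeta'\partial^\alpha W$ are bounded uniformly in $Z\ge1$, and
$\mu\ge1$. By dominated convergence and~\eqref{eq:hardy},
$|P(\zeta\delta)-P\delta|_N\to0$ as $Z\to\infty$. The other terms
of~\eqref{eq:carleman} converge as well.
\end{proof}

We return to an arbitrary open set $O$.

\begin{theorem}
\label{thm:main}
Suppose that $(\mathbf{a_1})$ and $(\mathbf{a_2})$ hold. Let $\delta\in\cG(O)$
satisfy $P\delta=0$ in $O\times\R_+$. Then from every point of $S(\delta)$ there
issues a complete backward influence curve lying in $S(\delta)$.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop:viab} for $S=S(\delta)$. Suppose
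that it fails at $X_0\in S$. After translating, and multiplying $\nu$ and $c_0$ by a
constant, we may assume that $X_0=0$, that~\eqref{eq:prox} holds, and that
$\nu\cdot v\ge2$ for all $v\in F(0)$. We will show that $\delta$ vanishes above a
neighbourhood of $0$, which is a contradiction.

\textbf{1.} For a small $r_0>0$ put $\chi_0=\chi(X/r_0)$, and replace $U$, $W$, $Q$ by
\[
\chi_0U+(1-\chi_0)U|_{X=0},\qquad \chi_0W,\qquad \chi_0Q.
\]
The new coefficients satisfy $(\mathbf{a_1})$ and $(\mathbf{a_2})$ on $\R^n$ with a
new $M$. They coincide with the old ones on $B(0,r_0/2)$, and all values of the new
$V/m$ lie within $O(r_0)$ of $F(0)$. Let
\[
\phi(X)=\nu\cdot X+(c_0+1)|X|^2\chi_0(X).
\]
Since $|\nabla_X\phi-\nu|=O(r_0)$, we can fix $r_0$ so that $(\mathbf{a_3})$ holds.
By~\eqref{eq:prox},
\begin{equation}
\label{eq:convex}
\phi(X)\ge|X|^2\qquad\text{on } S\cap B(0,r_0/2).
\end{equation}

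\textbf{2.} Take $b=1$. Choose $r_1<r_0/2$ so that $|\phi|<r$ on $B(0,r_1)$, and put
$\chi_1=\chi(X/r_1)$ and $\delta'=\chi_1\delta$. Then
\[
P\delta'=(V\cdot\nabla_X\chi_1)\,\delta-(\nabla\chi_1\cdot J\delta)\,U_z.
\]
By~\eqref{eq:convex}, $\phi\ge0$ on the support of $\delta'$, and $\phi\ge r_1^2/4$
on the support of $P\delta'$. By Leibniz's rule and Lemma~\ref{lem:hardy}, each of
the functions $g=\delta'$, $\dv\delta'$, $P\delta'$ satisfies
\[
\|e^{-z^2}\partial^\alpha g\|_{L^2}\le A^{|\alpha|+1}|\alpha|!^s
\]
for all $\alpha$, with some $A\ge C_0$. For $|\alpha|\le N$ the right-hand side is at
most $A(AN^s)^{|\alpha|}$. With $\Lambda=AN^s$ we therefore have
\[
|\delta'|_N+|\dv\delta'|_N\le2A,\qquad |P\delta'|_N\le Ae^{-\lambda r_1^2/4}.
\]

\textbf{3.} Put $\lambda=A'N$. Then $q=C_1A^{1/2}(A')^{-s/2}$ does not depend on $N$.
Fix $A'\ge C_0$ so large that $q\le1/2$. Proposition~\ref{prop:carleman} gives
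\[
\|\delta'\|\le Ce^{-\lambda r_1^2/4}+CN2^{-N}\le Ce^{-2c\lambda},
\]
with $C$ and $c>0$ independent of $N$. On the neighbourhood
$O'=B(0,r_1/2)\cap\{\phi<c\}$ of the origin, we obtain
\[
\|e^{-3z^2}\delta\|_{L^2(O'\times\R_+)}\le e^{c\lambda}\|\delta'\|\le Ce^{-c\lambda}.
\]
Letting $N\to\infty$ shows that $\delta=0$ on $O'\times\R_+$.
\end{proof}

\section{Corollaries}

We now turn to the nonlinear equations. Below, $G$ is an open subset of $\R^d$ in
the steady case, and a relatively open subset of $[0,\infty)\times\R^d$ in the
unsteady case.

\begin{definition}
A field $U$ on $G\times\R_+$ is \emph{admissible} if it vanishes at $z=0$ and, over
each compact subset of $G$, there is $M$ such that
\[
|\partial^\alpha\partial_z^jU|\le M^{|\alpha|+1}|\alpha|!^s
\quad\text{for all $\alpha$ and $0\le j\le3$},\qquad |\kappa\partial_tU|\le M.
\]
\end{definition}

The solutions of~\cite{LMY} obey Gevrey $2$ bounds for
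$(1+z)^{\ell+j}\partial^\alpha\partial_z^jU$ in $L^\infty_tL^2_{x,z}$, with $j\le5$ and
$\ell>1/2$. They are admissible by the Sobolev embedding and~\eqref{eq:P1}.

Let $U$ and $\tilde U$ be admissible solutions of~\eqref{eq:P1},~\eqref{eq:P2} with
the same pressure gradient, and let $\delta=U-\tilde U$. Since
$w-\tilde w=-\dv J\delta$, subtracting the equations gives
\begin{equation}
\label{eq:difference}
P\delta=0,\qquad\text{with}\quad W=\tilde w,\quad Q\delta=(\delta\cdot\nabla)\tilde U.
\end{equation}
Assumptions $(\mathbf{a_1})$ and $(\mathbf{a_2})$ hold over compact subsets of $G$.
In the unsteady case, the bound for $\partial_tU_z$ follows from
$\partial_tU_z=U_{zzz}-\partial_z\big((U\cdot\nabla)U+wU_z\big)$. The influence curves
below are those of $U$; the second solution does not enter their definition.

\subsection{Unsteady layers}

\begin{corollary}
\label{cor:unsteady}
Let $U$ and $\tilde U$ be admissible unsteady solutions over $G$, with the same
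pressure gradient in $G$ and the same initial values over $G\cap\{t=0\}$. If
$X_0\in G$ and $\Omega^-(X_0)$ is relatively compact in $G$, then $U=\tilde U$ for all
$z>0$ and all $X$ near $X_0$.
\end{corollary}

\begin{proof}
Let $O$ be a small bounded neighbourhood in $\R^{1+d}$ of the closure of
$\Omega^-(X_0)$. For $t<0$, extend $U$ by its value at $t=0$, and extend $W$, $Q$ and
$\delta$ by zero. Then $(\mathbf{a_1})$ and $(\mathbf{a_2})$ hold on $O$, and
$\delta\in\cG(O)$. Since $\delta$ is continuous across $t=0$,
equation~\eqref{eq:difference} holds in $O\times\R_+$.

Suppose that $X_0\in S(\delta)$, and take the curve given by Theorem~\ref{thm:main}.
Along it $t$ decreases at unit speed. While $t\ge0$, the curve lies in
$\Omega^-(X_0)$ and so stays away from $\partial O$. Being complete, it enters
$\{t<0\}$. This is impossible, because $S(\delta)\subset\{t\ge0\}$.
\end{proof}

\begin{corollary}
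\label{cor:influence}
Let $U$ and $\tilde U$ be admissible solutions over $[0,T)\times\R^d$, with $U$
bounded. Suppose that their initial values and pressure gradients agree outside a
relatively closed set $\Gamma\subset[0,T)\times\R^d$. Then $U=\tilde U$ outside
$\Omega^+(\Gamma)\times\R_+$. In particular, disturbances travel along the wall with
speed at most $\sup|U|$.
\end{corollary}

\begin{proof}
The map $F$ is bounded and continuous, with compact convex values, so the backward
funnel of any point $X_0$ is compact. If $X_0\notin\Omega^+(\Gamma)$, this funnel does
not meet $\Gamma$. Apply Corollary~\ref{cor:unsteady} in the complement of $\Gamma$.
\end{proof}

\subsection{Steady layers}

Let $d=2$ and $U=(U_1,U_2)$. We call the flow \emph{attached} if
$U_1\ge c\min\{z,1\}$ for some $c>0$. The extreme slopes of the streamlines,
\[
\omega_-(x)=\inf_{z>0}\frac{U_2(x,z)}{U_1(x,z)},\qquad
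\omega_+(x)=\sup_{z>0}\frac{U_2(x,z)}{U_1(x,z)},
\]
are then locally Lipschitz. Given $\bar x$ with $\bar x_1>0$, let $y_\pm$ solve
$y_\pm'=\omega_\mp(x_1,y_\pm)$ with $y_\pm(\bar x_1)=\bar x_2$. If both solutions exist
on $[0,\bar x_1]$, \emph{Raetz's wedge} is the set
\[
Z(\bar x)=\{x\colon 0\le x_1\le\bar x_1,\ \ y_-(x_1)\le x_2\le y_+(x_1)\}.
\]

\begin{corollary}
\label{cor:steady}
Let $U$ and $\tilde U$ be admissible fields over an open set $G\supset Z(\bar x)$,
with $U$ attached. Suppose that they solve the steady equations over
$G\cap\{x_1>0\}$ with the same pressure gradient, and that $U=\tilde U$ over
$G\cap\{x_1=0\}$. Then $U=\tilde U$ for all $z>0$ and all $x$ near $\bar x$.
\end{corollary}

\begin{proof}
\textbf{1.} We claim that $\partial_1^k\delta=0$ on $\{x_1=0\}$ for every $k$. Assume
this up to order $k$, and let $\Phi=J\partial_1^{k+1}\delta$ on that line. Applying
$\partial_1^k$ to~\eqref{eq:difference} and letting $x_1\downarrow0$, we find
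\[
U_1\Phi_z-\Phi_1U_z=0.
\]
The first component says that $\Phi_1/U_1$ does not depend on $z$. By the no-slip
condition $\Phi=O(z^2)$, whereas $U_1\ge cz$ near the wall. Hence $\Phi_1=0$, and then
$\Phi_z=0$. The claim follows by induction.

\textbf{2.} Let $O\Subset G$ be a neighbourhood of $Z(\bar x)$, and redefine $\delta$
to be zero for $x_1<0$. By Step~1, $\delta\in\cG(O)$ and $P\delta=0$ in
$O\times\R_+$. Suppose that $\bar x\in S(\delta)$, and take the curve given by
Theorem~\ref{thm:main}. Along it $x_1$ decreases with speed at least $c$, and
$\omega_-\le dx_2/dx_1\le\omega_+$. By comparison with $y_\pm$, the curve stays in
$Z(\bar x)$ while $x_1\ge0$. Being complete, it enters $\{x_1<0\}$, which does not
meet $S(\delta)$. This is a contradiction.
\end{proof}

\section{Sharpness of the zones}

We first show that a force concentrated near a point can send a disturbance along
any of the streamline directions above that point. In the unsteady case, the vector
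$\nu$ below may always be taken in the direction of the $t$-axis.

\begin{theorem}
\label{thm:sharp}
Let $d\ge2$, let $(\mathbf{a_1})$ and $(\mathbf{a_2})$ hold near $X=0$, and suppose
that $\nu\cdot v>0$ for all $v\in F(0)$. Fix $z_0>0$, $v_0=V(0,z_0)$, $R>|v_0|+1$ and
$0<\gamma<1$. For every small $\eps>0$ there is $\delta\in\cG(B(0,R\eps))$ such that
\begin{enumerate}[(a)]
\item $P\delta=0$ for $X\notin B(0,\gamma\eps)$;
\item $\delta=0$ for $\nu\cdot X<-\gamma|\nu|\eps$;
\item $S(\delta)$ meets $B(\eps v_0,\gamma\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\nu$ and extend the coefficients as in the proof of
Theorem~\ref{thm:main}, so that $(\mathbf{a_3})$ holds for $\phi=\nu\cdot X$. Take
$b=1/3$. Let $\eps<1$ be so small that on $B(0,2R\eps)$ the coefficients are unchanged
and $|\phi|<r$. Constants below do not depend on $\eps$, $j$, $k$ or $\alpha$.

\textbf{1.} Choose $\theta\in C_c^\infty(0,\infty)$ with $\theta(z_0)=1$. Put
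$\psi(X)=\chi(3X/\gamma)$, $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, and
\[
\xi(X,z)=\theta(z)\int_0^\infty\psi\big(X-\sigma V(0,z)\big)\,d\sigma,\qquad
\delta^0(X,z)=(\nabla^\perp\xi)(X/\eps,z).
\]
Then $\delta^0$ satisfies (b), $\dv\delta^0=0$, and
$V(0,z)\cdot\nabla_X\xi=\theta\psi$. Hence
\[
P\delta^0=\eps^{-1}\theta\,(\nabla^\perp\psi)(X/\eps)+f^0,\qquad
f^0=(U-U|_{X=0})\cdot\nabla\delta^0+W\delta^0_z-\delta^0_{zz}+Q\delta^0.
\]
Let $f=-\chi(X/(2R\eps))f^0$. Since $U-U|_{X=0}=O(\eps)$ on the support of the
cut-off, Leibniz's rule gives
\begin{equation}
\label{eq:residual}
|\partial^\alpha f|\le C(A/\eps)^{|\alpha|}|\alpha|!^s
\end{equation}
for some constant $A$.

We have $\xi(v_0,z_0)>0$. If $e$ is a unit vector in the $(x_1,x_2)$-plane orthogonal
to $v_0$, then $\xi(v_0+\gamma e/2,z_0)=0$. So $\nabla^\perp\xi$ does not vanish
identically on $B(v_0,\gamma)\times\R_+$, and
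\begin{equation}
\label{eq:lower}
\|e^{-z^2}\delta^0\|_{L^2(B(\eps v_0,\gamma\eps)\times\R_+)}=c\,\eps^{n/2},\qquad c>0.
\end{equation}

\textbf{2.} Put $Y_j=(\cR\cA)^j\cR(f,0)$. By Lemma~\ref{lem:solve}, these pairs vanish
in the region described in (b). To estimate $\partial^\alpha Y_j$ with $|\alpha|=k$, we
choose
\[
N=j+k+1,\qquad\lambda=N/\eps,\qquad\Lambda=AN^s/\eps.
\]
Then~\eqref{eq:param} holds for small $\eps$, and $q=C_1A^{1/2}\eps^{(s-1)/2}$. On
$B(0,2R\eps)$ we have $\lambda|\phi|\le CN$ and $\mu\le1$. Thus~\eqref{eq:residual}
gives $|f|_N\le C^N\eps^{n/2}$, and Lemma~\ref{lem:loop} gives
\[
\|Y_j\|_k+\lambda^{-s/4}\|\partial_zY_j\|_k\le q^{j+1}C^N\eps^{n/2}.
\]
Removing the weight $e^{-\lambda\phi}$ and using $N^k\le e^Nk!$, we obtain
\[
\|e^{-z^2}\partial^\alpha Y_j\|_{L^2}
+\eps^{1/2}\|e^{-z^2}\partial^\alpha\partial_zY_j\|_{L^2}
\le\eps^{n/2}(Cq)^{j+1}(C/\eps)^kk!^s,
\]
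with norms taken over $B(0,R\eps)\times\R_+$.

\textbf{3.} For small $\eps$ we have $Cq\le1/2$. The series $(\rho,a)=\sum_jY_j$ then
converges in all these norms, and its sum solves~\eqref{eq:system} over $B(0,R\eps)$.
By Lemmas~\ref{lem:system} and~\ref{lem:hardy}, the field $\delta^1=\rho-U_zJa$ belongs
to $\cG(B(0,R\eps))$ and satisfies
\[
P\delta^1=-f^0,\qquad\|e^{-z^2}\delta^1\|_{L^2}\le Cq\,\eps^{n/2}.
\]
So $\delta=\delta^0+\delta^1$ satisfies (a) and (b). Since $q\to0$ as $\eps\to0$,
property (c) follows from~\eqref{eq:lower}.
\end{proof}

\begin{corollary}
Let $d\ge2$. Let $F'\subset F$ be upper semicontinuous with nonempty compact convex
values, and suppose that Theorem~\ref{thm:main} holds on every open subset of $O$
with $F'$ in place of $F$. Then $F'(X_0)$ and $F(X_0)$ generate the same cone whenever
$0\notin F(X_0)$. In the unsteady case, $F'=F$.
\end{corollary}

\begin{proof}
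Let $X_0=0$, and choose $\nu$ positive on $F(0)$. Take $\delta$ from
Theorem~\ref{thm:sharp}, with $\gamma<|v_0|/2$. Our hypothesis, applied in the annulus
$\gamma\eps<|X|<R\eps$, gives a complete solution of $\dot X\in-F'(X)$ in $S(\delta)$
issuing from $B(\eps v_0,\gamma\eps)$. Along it $\nu\cdot X$ decreases at a fixed
positive rate. By (b), its duration and length are at most $C\eps$, with $C$
independent of $R$ and $\gamma$. For large $R$ it must therefore end on the inner
sphere.

It follows that $|v_0-\tau v'|\le2\gamma$, where $\tau\eps\le C\eps$ is the duration
and $-v'$ is the mean velocity. By upper semicontinuity and convexity, the distance
from $v'$ to $F'(0)$ tends to zero with $\eps$. Letting $\eps\to0$ and then
$\gamma\to0$, we see that $v_0$ lies in the cone generated by $F'(0)$. This cone is
closed and convex, and $z_0$ is arbitrary, so it contains $F(0)$. In the unsteady case
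all vectors of $F(0)$ have first component $1$, whence $F'(0)=F(0)$.
\end{proof}

The next example shows that Corollary~\ref{cor:influence} is attained in the
nonlinear problem. By rotation invariance, the direction $x_1$ is arbitrary.

\begin{proposition}
\label{prop:shear}
Let $d=2$, let $U=U(t,z)$ be an admissible solution over $[0,T)\times\R^2$, and let
$\Gamma=\{t=0,\ |x_1|\le1\}$. There is an admissible solution $\tilde U$ with the same
pressure, and the same initial values outside $\Gamma$, such that the support of
$\tilde U-U$ is exactly $\Omega^+(\Gamma)\times[0,\infty)$.
\end{proposition}

\begin{proof}
The field $\tilde U=U+(0,g(t,x_1,z))$ is a solution, with $\tilde w=0$, provided that
$g_t+U_1\partial_1g=g_{zz}$ and $g=0$ at $z=0$. Take $g=g_0(x_1)ze^{-z^2}$ at $t=0$,
where $g_0$ is of Gevrey class $2$, positive on $(-1,1)$ and zero elsewhere. Let $Z$
be the Brownian motion with generator $\partial_z^2$ started at $z$. The solution is
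given by the Feynman--Kac formula
\[
g=\mathbb E\Big[g_0(x_1-I)\,Z_te^{-Z_t^2}\,;\ \min_{[0,t]}Z>0\Big],\qquad
I=\int_0^tU_1(t-\sigma,Z_\sigma)\,d\sigma.
\]
Thus $|\partial_1^kg|\le\sup|g_0^{(k)}|$. After odd reflection in $z$, Duhamel's formula
for the heat equation bounds $\partial_1^k\partial_z^{j+1}g$ in terms of $g_0^{(k)}$ and
$\partial_1^{k+1}\partial_z^ig$, $i\le j$, for $j=0,1,2$. Hence $\tilde U$ is admissible.

Put $I_-=\int_0^t\inf_zU_1\,d\sigma$ and $I_+=\int_0^t\sup_zU_1\,d\sigma$. The values of
$I$ on positive continuous paths from $z$ form an interval with closure $[I_-,I_+]$.
Every uniform neighbourhood of such a path has positive probability. Therefore, for
$z>0$, we have $g>0$ exactly when $I_--1<x_1<I_++1$. The closure of this strip is the
slice of $\Omega^+(\Gamma)$ at time $t$.
\end{proof}

\section{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Proposition~\ref{prop:viab}]
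We use the following theorem~\cite[Chapter~4, Theorem~2.4]{CLSW}. Let $\hat F$ be upper
semicontinuous on $\R^n$, with nonempty compact convex values and at most linear
growth. Let $\hat S$ be closed. Suppose that $\min_{v\in\hat F(X)}\zeta\cdot v\le0$ for
every $X\in\hat S$ and every proximal normal $\zeta$ to $\hat S$ at $X$. Then from each
point of $\hat S$ there issues a solution of $\dot X\in\hat F(X)$ on $[0,\infty)$ lying
in $\hat S$.

Take $\hat S=S\cup(\R^n\setminus O)$. Let $\hat F=-F$ on $O$. Outside $O$, let $\hat F$ be
a fixed closed ball centred at $0$ and containing all values of $-F$. The condition on
normals is trivial outside $O$. If $\zeta$ is a proximal normal at $X_0\in S$, then
$\nu=-\zeta$ satisfies~\eqref{eq:prox} for some $c_0$, so the condition holds there too.
We stop the resulting curve when it first reaches $\partial O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
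Put $\langle z\rangle=(1+z^2)^{1/2}$. Let $H_{\lambda,\ell}$ be the space of functions
$g$ with $e^{-\lambda\phi}\langle z\rangle^{-\ell}g\in L^2(\R^n\times\R_+)$.

\textbf{1.} Let $g$ be a weak solution with $g,\nabla g,g_z,f\in H_{\lambda,\ell}$. The
function $u=e^{-\lambda\phi}\langle z\rangle^{-\ell-1}g$ satisfies the same boundary
condition, and $\kappa u_t-u_{zz}\in L^2$. Odd or even reflection in $z$ and the Fourier
transform give $\kappa u_t,u_{zz}\in L^2$. Thus
$\kappa g_t,g_{zz}\in H_{\lambda,\ell+1}$, and the boundary condition holds in the sense
of traces.

\textbf{2.} Suppose in addition that $f=0$ for $\phi<c$. By Step~1 we may
use~\eqref{eq:energy} with
\[
\Psi=\lambda\phi+(\ell+1)\ln\langle z\rangle-j\min\{1,(c-\phi)_+\},\qquad j\ge0.
\]
Here $V\cdot\nabla_X\Psi\ge\lambda m$, while $\Psi_z$ and $W\Psi_z$ are bounded
independently of $\lambda$ and $j$. If $\lambda$ exceeds a threshold $\lambda(\ell)$,
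then~\eqref{eq:poincare} gives $\|e^{-\Psi}g\|_{L^2}\le C\|e^{-\Psi}f\|_{L^2}$. The
right-hand side does not depend on $j$. Letting $j\to\infty$, we find that $g=0$ for
$\phi<c$. Also, $g=0$ if $f=0$.

A function in $H_{\lambda,\ell}$ which vanishes for $\phi<-r$ belongs to
$H_{\lambda',\ell'}$ for all $\lambda'\ge\lambda$ and $\ell'\ge\ell$. Hence uniqueness
holds among all solutions as in Step~1 that vanish for $\phi<-r$, whatever their
exponents $\lambda$ and $\ell$.

\textbf{3.} Fix $k\ge1$, and choose $\ell$ with $\partial^\alpha f\in H_{\ell,\ell}$ for
$|\alpha|\le k$. Let $L_\eps$ be the operator $L$ with $W$ replaced by $\chi(\eps z)W$.
This coefficient is bounded, and it satisfies the bounds in $(\mathbf{a_2})$
and~\eqref{eq:wall} up to a factor independent of $\eps$. Consider
\[
(L_\eps+\lambda V\cdot\nabla_X\phi-\eps\Delta_X)u=e^{-\lambda\phi}f
\]
with the given boundary condition. We work in the space $H^1$ for the measure
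$\langle z\rangle^{-2\ell}dX\,dz$. By~\eqref{eq:energy} and~\eqref{eq:poincare}, the
bilinear form is coercive when $\lambda$ is above a threshold independent of $\eps$. The
Lax--Milgram theorem gives a solution $u$. Difference quotients show that
$\partial^\alpha u$ lies in the same space for $|\alpha|\le k$.

For $i=0,\dots,k$, test the equation for $\partial^\alpha u$ with
$\langle z\rangle^{-2\ell-2i}\partial^\alpha u$ and sum over $|\alpha|=i$. The commutator
terms with $i$ tangential derivatives of $u$ have coefficients bounded by $C_km$. They
are absorbed when $\lambda$ is large. The other commutator terms are bounded by
constant multiples of $\lambda|\partial^\beta u|$ and $z|\partial^\beta u_z|$ with
$|\beta|<i$, and are controlled by the estimates of lower order. By induction,
$\langle z\rangle^{-\ell-|\alpha|}(\partial^\alpha u,\partial^\alpha u_z)$ is bounded in
$L^2$ for $|\alpha|\le k$, uniformly in $\eps$.

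Take also $\lambda\ge\lambda(\ell+k)$, and let $u$ be a weak limit as $\eps\to0$. Then
$g=e^{\lambda\phi}u$ is a weak solution of $Lg=f$. By Step~2 it vanishes for $\phi<-r$
and does not depend on $k$. Therefore $g,g_z\in\cE$. Step~1, applied to each
$\partial^\alpha g$, gives $g_{zz},\kappa g_t\in\cE$.
\end{proof}

\begin{lemma}
\label{lem:hardy}
For $\mu>0$, with norms in $L^2(\R_+)$,
\[
\|e^{-\mu z^2}Jg\|^2\le\frac1{4\mu}\|e^{-\mu z^2}g\|^2,\qquad
\|ze^{-\mu z^2}Jg\|^2\le\frac3{8\mu^2}\|e^{-\mu z^2}g\|^2.
\]
\end{lemma}

\begin{proof}
By density we may assume that $g$ has compact support. Put $u=e^{-\mu z^2}Jg$ and
$H=\|u'\|^2+4\mu^2\|zu\|^2$. The lowest Dirichlet eigenvalue of
$-\partial_z^2+4\mu^2z^2$ on the half-line is $6\mu$, so $H\ge6\mu\|u\|^2$. Hence
\[
\|e^{-\mu z^2}g\|^2=\|u'+2\mu zu\|^2=H-2\mu\|u\|^2\ge\tfrac23H,
\]
and both inequalities follow.
\end{proof}

\end{document}
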